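\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\bf Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vark}{\varkappa}
\newcommand{\ba}{{\mathbf a}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short proof of the potential estimate for the parabolic
$p$-Laplacian equation with measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the pointwise estimate of
Liskevich, Skrypnik and Sobol for the equation $u_t-\Delta_pu=\mu$,
$p\ge2$. The levels and cylinders are written down in advance, and the
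estimate follows by induction from one inequality for one integral.
\end{abstract}

\section{Introduction and main results}

Kilpel\"ainen and Mal\'y \cite{KiMa} showed that solutions to
$-\Delta_pu=\mu$ are controlled pointwise by the Wolff potential of
$\mu$. Parabolic counterparts were found by Duzaar and Mingione
\cite{DM} for $p=2$, and by Liskevich, Skrypnik and Sobol \cite{LSS11}
for $p>2$ and measures independent of time. In \cite{LSS} the latter
authors constructed a potential suited to time-dependent measures and
proved the corresponding bound for all $p\ge2$. For related results on
porous medium and doubly nonlinear equations see \cite{BDG,Li,St}.

The purpose of this note is to prove the theorem of \cite{LSS} in a
simpler way. Beyond basic facts on Sobolev functions, the only tool is
the Sobolev inequality in a ball $B\subset\R^N$,
\begin{equation}\label{sob}
\|g\|_{L^{N/(N-1)}(B)}\le\|\nabla g\|_{L^1(B)},\qquad g\in W^{1,1}_0(B),
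\end{equation}
where $N/(N-1)=\infty$ if $N=1$.

Let $p\ge2$, let $\Omega\subset\R^N$ be a domain, and let
$\mu=\mu_+-\mu_-$ be a signed Radon measure on
$\Omega_T:=\Omega\times(0,T)$. We consider the equation
\begin{equation}\label{eq}
u_t-\Div\ba=\mu\quad\text{in }\Omega_T,
\end{equation}
where $\ba$ is a measurable vector field such that, for some $c_0,c_1>0$,
\begin{equation}\label{str}
\ba\cdot\nabla u\ge c_0|\nabla u|^p,\qquad
|\ba|\le c_1|\nabla u|^{p-1}\quad\text{a.e.}
\end{equation}
The $p$-Laplacian corresponds to $\ba=|\nabla u|^{p-2}\nabla u$. We call
$u$ a weak solution if $u,|\nabla u|\in L^p_{loc}(\Omega_T)$ and
\eqref{eq} holds in the sense of distributions. This class contains the
weak solutions of \cite{LSS}.

\medskip

{\bf The parabolic potential.} Fix $(y,s)\in\Omega_T$ and write
$Q_{\rho,\theta}:=B_\rho(y)\times(s-\theta,s+\theta)$ and
$\rho_j:=2^{-j}\rho$. For a non-negative measure $\mu$, extended by zero
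outside $\Omega_T$, the potential of \cite{LSS} is
\begin{equation}\label{pot}
P^\mu_p(y,s;\rho):=\sum_{j=0}^\infty D_p(\rho_j),\qquad
D_p(r):=\inf_{\tau>0}\big\{i_p(\tau)+b\,r^{-N}\mu(Q_{r,\tau r^p})\big\}.
\end{equation}
Here $b:=\frac1{2(p-1)^{p-1}}$ and $i_p(\tau):=(p-2)\tau^{-\frac1{p-2}}$
for $p>2$, while $i_2(\tau):=+\infty$ for $\tau<1$ and $i_2(\tau):=0$
for $\tau\ge1$.

Lebesgue points are taken in the geometry of the equation, as in
\cite{Li}: $(y,s)$ is a Lebesgue point of $f$ if the mean of
$|f-f(y,s)|$ over $Q_{r,r^p}$ tends to zero with $r$. For
$f\in L^1_{loc}$ almost every point has this property. See also
Remark~\ref{leb}.

\medskip

The following is \cite[Theorem 1.1]{LSS}, without the restriction
$\lambda\le\frac1{p-1}$ imposed there.

\begin{theorem}\label{main}
For every $\lambda\in(0,\frac1N]$ there is
$\gamma=\gamma(N,p,c_0,c_1,\lambda)$ with the following property. Let
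$u$ be a weak solution to \eqref{eq}--\eqref{str}, let $(y,s)$ be a
Lebesgue point of $u_\pm$, and let $Q_{\rho,\theta}\subset\Omega_T$,
where $\rho^2\le\theta$ if $p=2$. Then
\[
u_\pm(y,s)\le\gamma\Bigg\{\eps_{\rho,\theta}
+\bigg(\frac1{\rho^{N+p}}\iint_{Q_{\rho,\theta}}
u_\pm^{(1+\lambda)(p-1)}dx\,dt\bigg)^{\frac1{1+\lambda(p-1)}}
+P_p^{\mu_\pm}(y,s;\rho)\Bigg\},
\]
where $\eps_{\rho,\theta}:=(\rho^p/\theta)^{\frac1{p-2}}$ for $p>2$ and
$\eps_{\rho,\theta}:=0$ for $p=2$.
\end{theorem}

Both the proof in \cite{LSS} and ours raise a level by a sequence of
steps of size comparable to $\delta_j$ while shrinking a cylinder. In
\cite{LSS}, $\delta_j$ is determined by an alternative involving an
implicit equation. The unknown enters the cylinder, the cut-off function
and the integrands, and the equation contains a supremum in time as well
as a space-time integral. Most of the work goes into proving that
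$\delta_j\le\frac12\delta_{j-1}+\gamma D_p(\rho_j)$. This requires
passing several estimates from one scale to the next, absorbing small
terms, and a separate argument for $j=0$.

We take this recursion, with equality, as the \emph{definition} of
$\delta_j$. What makes it possible is Lemma~\ref{step}, a superlinear
inequality with the same kind of integral on both sides. Two choices
keep its proof short. The test function vanishes up to one unit above
the current level, so that a single power of the solution dominates all
error terms. Also, we retain only an $L^1$ bound on a gradient, which
together with \eqref{sob} gives exactly the range $\lambda\le\frac1N$,
whether or not $p<N$.

The ingredients have well-known sources. Gaining a power by raising the
level is De Giorgi's idea \cite{DG}, intrinsic cylinders are
DiBenedetto's \cite{DiB}, and bounded test functions of the type used
below appear in \cite{BDGO,KiMa,LSS}. The shape of the recursion and of
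the cylinders comes from \cite{LSS}. Kuusi and Mingione \cite{KuMi} fix
an intrinsic parameter in advance by means of a potential and then argue
by induction, in order to bound the gradient. Avelin and Parviainen
\cite{AP} combine a regularized sequence of increments with comparison
arguments to bound capacitary potentials for $p<2$. No result of these
works is used in the proof, which occupies the next section.

\section{Proof of Theorem~\ref{main}}

Throughout, $\gamma$ denotes positive constants depending only on
$N,p,c_0,c_1,\lambda$, and
\[
q:=(1+\lambda)(p-1),\qquad \sigma:=q-p+2=1+\lambda(p-1).
\]
Note that $q-\lambda\ge1$. We first work in the fixed cylinder
$Q:=B\times(-\frac12,\frac12)$, where $B:=B_1(0)$. A factor $\frac12$ in
front of a cylinder means that its radius and height are halved and its
centre is kept.

\begin{lemma}\label{step}
There is $\gamma_0=\gamma_0(N,p,c_0,c_1,\lambda)$ such that every weak
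solution $v$ to \eqref{eq}--\eqref{str} in $Q$, with right hand side
$\nu$, satisfies
\[
\iint_{\frac12Q}(v-2)_+^q\,dx\,dt\le\gamma_0E^{1+\frac1N},
\qquad\text{where}\quad E:=\iint_Qv_+^q\,dx\,dt+\nu_+(Q).
\]
\end{lemma}

\begin{proof}
We may assume that $E<\infty$. Fix $\xi\in C_c^\infty(Q)$ with
$0\le\xi\le1$ and $\xi=1$ on $\frac12Q$. Put
\[
\phi(k):=\begin{cases}0,&k\le1,\\ 1-k^{-\lambda},&k>1,\end{cases}
\qquad \Phi(k):=\int_0^k\phi(\tau)\,d\tau .
\]
Both functions are Lipschitz, $0\le\phi\le1$, $\Phi$ is convex, and
$0\le\Phi(k)\le k_+^q$. Testing the equation with $\phi(v)\xi^p$ on
$Q(t):=B\times(-\frac12,t)$ gives, for a.e.\ $t$,
\begin{equation}\label{test}
\begin{split}
\int_{B\times\{t\}}\Phi(v)\xi^p\,dx
&+\iint_{Q(t)}\ba\cdot\nabla\big(\phi(v)\xi^p\big)\,dx\,dt'\\
&\le\iint_Q\Phi(v)\,|\partial_t\xi^p|\,dx\,dt'+\nu_+(Q)\le\gamma E .
\end{split}
\end{equation}
To justify this, mollify in $(x,t)$. Near the support of $\xi$ we have
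$\partial_tv_\eps-\Div\ba_\eps\le(\nu_+)_\eps$ pointwise. Multiplying by
$\phi(v_\eps)\xi^p\in[0,1]$ and integrating by parts, we get the first
inequality in \eqref{test} for $v_\eps$ and $\ba_\eps$. As $\eps\to0$,
$\ba_\eps\to\ba$ strongly in $L_{loc}^{p/(p-1)}$, while
$\nabla(\phi(v_\eps)\xi^p)$ is bounded in $L^p$ and hence converges
weakly to $\nabla(\phi(v)\xi^p)$. Moreover, $\Phi(v_\eps)\to\Phi(v)$ in
$L^1_{loc}(Q)$ and, along a subsequence, in $L^1_{loc}(B)$ for a.e.\ $t$.
This proves \eqref{test}.

Let $z:=\xi\,v^{-1-\lambda}|\nabla v|$ on $\{v>1\}$ and $z:=0$ elsewhere.
By the choice of $q$, on $\{v>1\}$ we have
\begin{equation}\label{z}
v^qz^p=\xi^pv^{-1-\lambda}|\nabla v|^p,\quad
v^qz^{p-1}=\xi^{p-1}|\nabla v|^{p-1},\quad
v^qz=\xi\,v^{q-\lambda-1}|\nabla v| .
\end{equation}
The first two identities and \eqref{str} show that, a.e.\ in $Q$,
\[
\ba\cdot\nabla\big(\phi(v)\xi^p\big)
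\ge v_+^q\big(c_0\lambda z^p-pc_1\|\nabla\xi\|_\infty z^{p-1}\big)
\ge v_+^q(z-\gamma),
\]
the last step being Young's inequality. Hence \eqref{test} yields
\begin{equation}\label{energy}
\esssup_t\int_B\Phi(v)\xi^p\,dx+\iint_Qv_+^qz\,dx\,dt\le\gamma E .
\end{equation}

Now set $g:=(v_+^{q-\lambda}-1)_+\,\xi$ and $h:=\Phi(v)\xi^p$. Then
$0\le g\le v_+^q$ and, by the third identity in \eqref{z},
$|\nabla g|\le\gamma v_+^q(z+1)$. Both majorants are integrable, so
$g(\cdot,t)\in W^{1,1}_0(B)$ for a.e.\ $t$. (To justify the chain rule,
replace $v$ by $\min\{v,k\}$ and let $k\to\infty$.) H\"older's inequality
in $x$, \eqref{sob} and \eqref{energy} give
\[
\iint_Qg\,h^{\frac1N}\,dx\,dt
\le\Big(\esssup_t\int_Bh\,dx\Big)^{\frac1N}\iint_Q|\nabla g|\,dx\,dt
\le\gamma E^{1+\frac1N}.
\]
On $\frac12Q\cap\{v>2\}$ we have $g\ge\frac12v^{q-\lambda}$ and, by
convexity, $h\ge\frac12\Phi(2)\,v$. Since $\lambda\le\frac1N$, on this
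set $v^q\le v^{q-\lambda+\frac1N}\le\gamma\,g\,h^{\frac1N}$, and the
lemma follows.
\end{proof}

Let now $u$, $(y,s)$, $\rho$ and $\theta$ be as in the theorem. The
triple $(-u,-\ba,-\mu)$ also satisfies \eqref{eq}--\eqref{str}, so we
consider only $u_+$, and $D_p$ will refer to $\mu_+$. Write
\[
M:=\bigg(\frac1{\rho^{N+p}}\iint_{Q_{\rho,\theta}}u_+^q\,dx\,dt
\bigg)^{\frac1\sigma},\qquad P:=P_p^{\mu_+}(y,s;\rho).
\]
We may assume that $0<M<\infty$ and $P<\infty$, as otherwise the estimate
is trivial. Fix $\vark\in(0,1)$, depending only on
$N,p,c_0,c_1,\lambda$, such that
\begin{equation}\label{kappa}
2^{\sigma+N+p}\gamma_0(2\vark)^{1+\frac1N}\le\vark .
\end{equation}
Starting from $\delta_{-1}:=2(\eps_{\rho,\theta}+\vark^{-1/\sigma}M)$ and
$l_0:=0$, define for $j\ge0$
\begin{equation}\label{def}
\delta_j:=\tfrac12\delta_{j-1}+\frac{D_p(\rho_j)}{b\vark},\qquad
l_{j+1}:=l_j+2\delta_j,
\end{equation}
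and let $Q_j:=Q_{\rho_j,\tau_j\rho_j^p}$ with
$\tau_j:=\frac12\delta_j^{2-p}$. Summing \eqref{def}, we find that
\begin{equation}\label{linf}
l_j\nearrow l_\infty:=2\sum_{j=0}^\infty\delta_j
=4\Big(\eps_{\rho,\theta}+\vark^{-1/\sigma}M+\frac P{b\vark}\Big)<\infty .
\end{equation}
Thus it suffices to show that $u_+(y,s)\le l_\infty$.

The cylinders are nested:
\begin{equation}\label{nest}
Q_0\subset Q_{\rho,\theta},\qquad Q_{j+1}\subset\tfrac12Q_j .
\end{equation}
The first inclusion follows from $\delta_0\ge\eps_{\rho,\theta}$ if
$p>2$, and from $\rho^2\le\theta$ if $p=2$. The second holds because
$\delta_{j+1}\ge\frac12\delta_j$ gives
$\tau_{j+1}\rho_{j+1}^p\le\frac14\tau_j\rho_j^p$.

\begin{proposition}\label{ind}
For all $j\ge0$,
\[
\frac{\mu_+(Q_j)}{\delta_j\rho_j^N}\le\vark
\qquad\text{and}\qquad
A_j:=\frac1{\delta_j^\sigma\rho_j^{N+p}}
\iint_{Q_j}(u-l_j)_+^q\,dx\,dt\le\vark .
\]
\end{proposition}

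\begin{proof}
If $\tau<\tau_j$, then $i_p(\tau)\ge\delta_j$. Indeed,
$i_2(\tau)=+\infty$, and for $p>2$ we have
$i_p(\tau)\ge(p-2)2^{\frac1{p-2}}\delta_j\ge\delta_j$ because $2^x\ge x$.
On the other hand, $D_p(\rho_j)\le b\vark\delta_j<\delta_j$ by
\eqref{def}. So the infimum defining $D_p(\rho_j)$ may be restricted to
$\tau\ge\tau_j$, and
\[
b\,\rho_j^{-N}\mu_+(Q_j)\le D_p(\rho_j)\le b\vark\delta_j .
\]
This is the first assertion.

We prove the second by induction. Since $Q_0\subset Q_{\rho,\theta}$ and
$\delta_0\ge\vark^{-1/\sigma}M$, we have $A_0\le\vark$. Suppose that
$A_j\le\vark$. The map
$S(x,t):=(y+\rho_jx,\,s+\delta_j^{2-p}\rho_j^pt)$ takes $Q$ onto $Q_j$.
The function $v:=(u\circ S-l_j)/\delta_j$ solves \eqref{eq}--\eqref{str}
in $Q$ with the same $c_0,c_1$, with the vector field
$(\rho_j/\delta_j)^{p-1}\ba\circ S$ and the measure
$\nu(F):=\delta_j^{-1}\rho_j^{-N}\mu(S(F))$. Moreover,
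\[
\iint_Qv_+^q\,dx\,dt+\nu_+(Q)
=A_j+\frac{\mu_+(Q_j)}{\delta_j\rho_j^N}\le2\vark .
\]
Using $\delta_{j+1}\ge\frac12\delta_j$ and \eqref{nest}, then
Lemma~\ref{step} and \eqref{kappa}, we obtain
\[
A_{j+1}\le2^{\sigma+N+p}\iint_{\frac12Q}(v-2)_+^q\,dx\,dt
\le2^{\sigma+N+p}\gamma_0(2\vark)^{1+\frac1N}\le\vark .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{linf}, $\delta_j\to0$. Given a small $r>0$, choose $j$ with
$\rho_{j+2}<r\le\rho_{j+1}$. Then $\delta_j\le1$, so $\tau_j\ge\frac12$
and $Q_{r,r^p}\subset Q_j$. By Proposition~\ref{ind},
\[
\frac1{r^{N+p}}\iint_{Q_{r,r^p}}(u-l_\infty)_+^q\,dx\,dt
\le4^{N+p}\vark\,\delta_j^\sigma\to0\quad\text{as }r\to0 .
\]
Since $q\ge1$ and $u_+\le l_\infty+(u-l_\infty)_+$, it follows that
\[
u_+(y,s)=\lim_{r\to0}\frac1{|Q_{r,r^p}|}\iint_{Q_{r,r^p}}u_+\,dx\,dt
\le l_\infty ,
\]
which by \eqref{linf} is the required estimate.
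\end{proof}

\begin{remark}\label{leb}
The statement in \cite{LSS} does not specify the sets that define
Lebesgue points; the proof there uses means over nested intrinsic
cylinders. Our argument bounds the limit of the means of $u_+$ over the
intrinsic cylinders $Q_j$ as well, since by Proposition~\ref{ind} the
mean of $(u-l_\infty)_+^q$ over $Q_j$ is at most $\gamma\delta_j^q$.

Euclidean balls of $\R^{N+1}$ cannot be used instead. Let $p=2$ and
$N\ge3$, and move $(y,s)$ to the origin. Take $\chi\in C_c^\infty(-1,1)$
equal to $1$ near $0$, and for small $\eta>0$ put
$u:=\chi(|x|\,|t|^{-3/4})\chi(t/\eta)$ and $\mu:=u_t-\Delta u$. Then
$u=1$ on a set of Euclidean density one at the origin. However, $\mu$ is
supported in $\{|x|\le|t|^{3/4},\,|t|\le\eta\}$ and has density
$O(|t|^{-3/2})$. Hence
$|\mu|(Q_{r,r^2})\le C\min\{r^2,\eta\}^{(3N-2)/4}$ and
$P_2^{|\mu|}(0,0;\rho)\le C\eta^{(N-2)/4}$, so the right hand side in
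Theorem~\ref{main} tends to zero with $\eta$.
\end{remark}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AP} B.~Avelin and M.~Parviainen, \emph{Wiener's criterion and
resolutivity for the $p$-parabolic equation}, preprint (2026),
arXiv:2610.26466.

\bibitem{BDGO} L.~Boccardo, A.~Dall'Aglio, T.~Gallou\"et and L.~Orsina,
\emph{Nonlinear parabolic equations with measure data}, J. Funct. Anal.
{\bf 147} (1997), 237--258.

\bibitem{BDG} V.~B\"ogelein, F.~Duzaar and U.~Gianazza, \emph{Porous
medium type equations with measure data and potential estimates}, SIAM
J. Math. Anal. {\bf 45} (2013), 3283--3330.

\bibitem{DG} E.~De Giorgi, \emph{Sulla differenziabilit\`a e
l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem.
Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) {\bf 3} (1957), 25--43.

\bibitem{DiB} E.~DiBenedetto, \emph{Degenerate Parabolic Equations},
Springer, New York, 1993.

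\bibitem{DM} F.~Duzaar and G.~Mingione, \emph{Gradient estimates via
non-linear potentials}, Amer. J. Math. {\bf 133} (2011), 1093--1149.

\bibitem{KiMa} T.~Kilpel\"ainen and J.~Mal\'y, \emph{The Wiener test and
potential estimates for quasilinear elliptic equations}, Acta Math.
{\bf 172} (1994), 137--161.

\bibitem{KuMi} T.~Kuusi and G.~Mingione, \emph{The Wolff gradient bound
for degenerate parabolic equations}, J. Eur. Math. Soc. {\bf 16} (2014),
835--892.

\bibitem{Li} Q.~Li, \emph{Continuity estimates for doubly degenerate
parabolic equations with lower order terms via nonlinear potentials},
arXiv:2309.00441.

\bibitem{LSS11} V.~Liskevich, I.\,I.~Skrypnik and Z.~Sobol,
\emph{Potential estimates for quasi-linear parabolic equations}, Adv.
Nonlinear Stud. {\bf 11} (2011), 905--915; arXiv:1004.3045.

\bibitem{LSS} V.~Liskevich, I.\,I.~Skrypnik and Z.~Sobol,
\emph{Estimates of solutions for the parabolic $p$-Laplacian equation
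with measure via parabolic nonlinear potentials}, Commun. Pure Appl.
Anal. {\bf 12} (2013), 1731--1744; arXiv:1205.1445.

\bibitem{St} S.~Sturm, \emph{Pointwise estimates via parabolic
potentials for a class of doubly nonlinear parabolic equations with
measure data}, Manuscripta Math. {\bf 157} (2018), 295--322.

\end{thebibliography}
\end{small}

\end{document}
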